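# Discretized Multinomial Distributions and Anonymous Games: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, elementary proof of the discretization theorem of Daskalakis and Papadimitriou, which underlies their polynomial-time approximation scheme for Nash equilibria in anonymous games. Given $n$ independent random vectors with values in $\{e_1,\dots,e_k\}$, we round their probabilities to multiples of $1/N$, without enlarging any support, so that the distribution of the sum moves by at most $5k^3/\sqrt N$ in total variation distance. The same bound holds when any one vector is left out. This improves the original bound in both the grid size and the dimension. The proof differentiates along the segment from the original probabilities to the rounded ones, and bounds the derivative by one identity and the Cauchy–Schwarz inequality.

## 1 Introduction

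Computing a Nash equilibrium is intractable in general [DGP09, CDT09], so one looks for broad classes of games in which equilibria can be approximated. *Anonymous games* form such a class. In them, a player's payoff depends on her own strategy and on how many of her opponents choose each strategy. Daskalakis and Papadimitriou gave a polynomial-time approximation scheme (PTAS) for these games, first for two strategies [DP07] and then for any fixed number $k$ of strategies [DP08, DP15]. Some approximation appears necessary, since the problem is PPAD-complete at exponentially small error [CDO15], even with two strategies [Liu26].

The algorithm searches over mixed strategies whose probabilities lie on a grid. It is correct because of a probabilistic theorem: any mixed strategy profile can be rounded to the grid while the distribution of the strategy counts changes by an amount that *does not depend on the number of players*. The algorithm is easy to describe, but the proof of this theorem is long. This leads to our question: ***does the discretization theorem have a direct proof?***

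The proof in [DP08] samples each random vector by a walk down a decision tree, the "trickle-down process", and clusters the vectors by their trees. It shows that the walks are concentrated, and then compares the experiments at the leaves, case by case, with Poisson and translated Poisson distributions. Daskalakis, Kamath and Tzamos [DKT15] use a simplified version of this process to eliminate very small probabilities, and treat the remaining ones with a multivariate central limit theorem. Later work obtains much smaller covers of these distributions, and faster algorithms, from new central limit theorems and Fourier analysis [DDKT16, DKS16, CDS17].

*Our result is a proof of the full discretization theorem that needs none of these tools.* It introduces no approximating distribution, uses no tail bound, and treats small and large probabilities alike. From probability theory it takes only the additivity of variance and the Cauchy–Schwarz inequality. It also gives a better bound. On the grid of [DP08], the multiples of $1/(2^kz)$, the error there is $O(f(k)z^{-1/5}\log z)$ with $f(k)=k^{O(k^2)}$. Ours is at most $162\,z^{-1/2}$ for every $k$. The resulting PTAS is faster than that of [DP08], although it does not compete with those of [DDKT16, DKS16].

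We finish this section with definitions. Section 2 states the theorem, derives the PTAS, and discusses the proof and the sources of its ideas. Section 3 contains the whole proof. Section 4 gives an application to optimization, and Section 5 lists open problems.

### 1.1 Definitions and Notation

Write $[n]=\{1,\dots,n\}$. Let $\Delta^k$ be the set of probability distributions on $[k]$, where $k\ge2$, and let $e_1,\dots,e_k$ be the standard basis of $\mathbb R^k$. A *random unit vector with law* $p\in\Delta^k$ equals $e_\ell$ with probability $p_\ell$. Let $\Pi^k_m$ be the set of vectors of $k$ nonnegative integers with sum $m$.

An *anonymous game* with $n$ players and $k$ strategies is given by utilities $u^i_\ell:\Pi^k_{n-1}\to[0,1]$, for $i\in[n]$ and $\ell\in[k]$. A *mixed strategy profile* is a tuple $(p_1,\dots,p_n)$ of elements of $\Delta^k$. Under this profile, the expected payoff of player $i$ for strategy $\ell$ is $\mathbb E\,u^i_\ell(\sum_{j\ne i}X_j)$, where the $X_j$ are independent random unit vectors with laws $p_j$. The profile is an *$\epsilon$-Nash equilibrium* if, for every player, each strategy in her support has expected payoff within $\epsilon$ of her best strategy. This is the stronger, well-supported, notion of approximation.

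## 2 The Main Result

For random vectors $X,Y$ taking finitely many values in $\mathbb Z^k$, the *total variation distance* is
$$
\|X-Y\|_{TV}=\frac12\sum_x\big|\Pr[X=x]-\Pr[Y=x]\big|=\max_F\big|\mathbb EF(X)-\mathbb EF(Y)\big|,
$$
where $F$ ranges over the functions $\mathbb Z^k\to[-\frac12,\frac12]$.

**Theorem 2.1.** *Let $p_1,\dots,p_n\in\Delta^k$, and let $N\ge k(k-1)$ be an integer. There exist $\hat p_1,\dots,\hat p_n\in\Delta^k$ with the following properties.*

1. *$|\hat p_{i,\ell}-p_{i,\ell}|\le (k-1)/N$ for all $i,\ell$.*
2. *Every $\hat p_{i,\ell}$ is an integer multiple of $1/N$.*
3. *If $p_{i,\ell}=0$, then $\hat p_{i,\ell}=0$.*
4. *Let $X_1,\dots,X_n$ be independent random unit vectors with laws $p_i$, and let $\hat X_1,\dots,\hat X_n$ be independent random unit vectors with laws $\hat p_i$. For $J=[n]$, and also for $J=[n]\setminus\{j\}$ with any $j\in[n]$,*
$$
\Big\|\sum_{i\in J}X_i-\sum_{i\in J}\hat X_i\Big\|_{TV}\le\frac{5k^3}{\sqrt N}.
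$$

To recover Theorem 2.1 of [DP08], take $N=2^kz$ for a positive integer $z$. This is allowed because $2^{k-1}\ge\binom k2$. The bound in Property 1 is then at most $1/z$, and Properties 2 and 3 are those of [DP08]. Since $k^32^{-k/2}$ is largest at $k=9$, the bound in Property 4 is at most $162/\sqrt z$. This implies the $O(f(k)z^{-1/5}\log z)$ bound of [DP08], both for the full sum and for the sums with one vector removed.

The algorithmic consequence follows by the argument of [DP08], which we include for completeness.

**Theorem 2.2.** *For every fixed $k$, there is a PTAS for Nash equilibria in anonymous games with $k$ strategies. For $\epsilon\in(0,1]$, it finds an $\epsilon$-Nash equilibrium in time $(n+1)^K$ times a polynomial in $K$ and the input size, where $K=(\lceil100k^6/\epsilon^2\rceil+1)^{k-1}$.*

**Proof.** Let $N=\lceil100k^6/\epsilon^2\rceil$, and apply Theorem 2.1 to an exact Nash equilibrium, which exists by Nash's theorem. By Property 4, the expected payoff of each player for each strategy changes by at most $\epsilon/2$. By Property 3, every strategy used after the rounding was a best response before it. So the rounded profile is an $\epsilon$-Nash equilibrium.

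It remains to find an $\epsilon$-Nash equilibrium on the grid. At most $K$ mixed strategies have all their probabilities multiples of $1/N$, so there are at most $(n+1)^K$ multisets of $n$ such strategies. For each multiset, create $n$ slots labeled by its elements. Join player $i$ to a slot if every strategy in the support of its label is within $\epsilon$ of her best response when her opponents play the labels of the other slots. By anonymity, it does not matter which opponent takes which slot.

The perfect matchings of this bipartite graph correspond to the $\epsilon$-Nash equilibria that use the given multiset, so some multiset yields a perfect matching. The payoffs needed to build the graph are computed exactly by $n-1$ successive convolutions, on at most $n^k$ points, with numbers whose denominators divide $N^{n-1}$. Thus each multiset is processed in polynomial time. ∎

### 2.1 Discussion of Proof Techniques

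We call a most likely coordinate of a vector its *pivot*. We round each of the other coordinates and let the pivot absorb the change. Among vectors with the same pivot, the rounding errors in each other coordinate are made to cancel almost exactly.

We then move the probabilities along a straight line to their rounded values, and differentiate the expectation of a bounded function of the sum. The derivative has one term for each ordered pair of coordinates $(a,b)$, which accounts for the mass moved from pivot $b$ to coordinate $a$.

Suppose that the vectors with pivot $b$ hit coordinate $a$ an expected $\lambda$ times, with $\lambda\ge 1/N$, and ignore factors depending on $k$. The rounding errors have size at most $1/N$ and total size $O(\lambda)$. Because they cancel, they enter the derivative through a random variable of typical size $\sqrt{\lambda/N}$. On the other hand, moving one unit from $b$ to $a$ changes the distribution of the sum by only $O(1/\sqrt\lambda)$. The product of the two quantities is $1/\sqrt N$, whatever the value of $\lambda$. Lemma 3.1 makes this rigorous, and covers small $\lambda$ in the same calculation.

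Three ingredients have precedents.

- Rounding that nearly preserves the means is used in [DP07, DP08]. Grouping the vectors by their most likely coordinate, and trading mass with that coordinate, is from [DKT15, Lemma 1], the closest earlier result. That lemma removes probabilities in $(0,c)$ at a cost of $O(c^{1/2}k^{5/2}\log^{1/2}(1/ck))$, but does not place the others on a grid.
- Interpolating the parameters is a standard device. Kontorovich [Kon26] uses it for $k=2$ and bounds the derivative one summand at a time. That estimate ignores the signs of the errors, and in our setting it can grow with $n$.
- The identity in Section 3.3 is in the spirit of Stein's method. With the weight $V$ replaced by $1$, our calculation is essentially the argument by which Röllin and Ross [RR15, Section 3] bound the distance between a random variable and its shift.

What we add is to carry the signed rounding errors through this last calculation as a weight, so that one estimate captures both their cancellation and the smoothness of the sum. No result from these papers is used in the proof.

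## 3 Proof of Theorem 2.1

Throughout, $\eta=1/N$.

### 3.1 The Rounding

For each $i$, choose as its pivot a coordinate $b$ that maximizes $p_{i,b}$, so that $p_{i,b}\ge1/k$. Let $C_b$ be the set of indices with pivot $b$.

Fix $b$, and list the elements of $C_b$ as $i_1,\dots,i_m$. For each $a\ne b$ we round the running sums $s_r=p_{i_1,a}+\dots+p_{i_r,a}$, where $s_0=0$, by setting
$$
\hat p_{i_r,a}=\frac{\lfloor Ns_r\rfloor-\lfloor Ns_{r-1}\rfloor}{N}.
$$
Then we set $\hat p_{i,b}=1-\sum_{a\ne b}\hat p_{i,a}$ for $i\in C_b$.

Write $\delta_i=\hat p_i-p_i$. With braces denoting fractional parts, $\delta_{i_r,a}=\eta\,(\{Ns_{r-1}\}-\{Ns_r\})$, and these differences telescope. So for $a\ne b$ and $i\in C_b$,
$$
|\delta_{i,a}|\le\eta,\qquad\Big|\sum_{j\in C_b}\delta_{j,a}\Big|\le\eta,\qquad\delta_{i,b}=-\sum_{c\ne b}\delta_{i,c}.\tag{1}
$$
In particular $|\delta_{i,b}|\le(k-1)\eta\le1/k\le p_{i,b}$, so $\hat p_{i,b}\ge0$. The other entries are nonnegative by definition. Hence $\hat p_i\in\Delta^k$, and Properties 1 and 2 hold. Property 3 holds because a zero entry is never a pivot and leaves its running sum unchanged.

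Property 4 is trivial if $N<2k(k-1)$, since its bound then exceeds $1$. We therefore assume $N\ge2k(k-1)$, which gives
$$
p_{i,b}\ge\frac1{2k}\quad\text{and}\quad\hat p_{i,b}\ge\frac1{2k}\qquad\text{for all }i\in C_b.\tag{2}
$$

### 3.2 The Interpolation

Property 4 will follow from the next lemma, which we prove in Section 3.3.

**Lemma 3.1.** *Let $(Y_i)_{i\in J}$ be finitely many independent random unit vectors, with sum $S$, and write $S_{-i}=S-Y_i$. Fix coordinates $a\ne b$, a set $I\subseteq J$, and $\eta\in(0,1]$. Put*
$$
\alpha_i=\Pr[Y_i=e_a],\qquad\beta_i=\Pr[Y_i=e_b],\qquad\Lambda=\eta+\sum_{i\in I}\alpha_i.
$$
*Suppose that $\beta_i\ge1/(2k)$ for all $i\in I$, and that the real numbers $(d_i)_{i\in I}$ satisfy*
$$
|d_i|\le\eta,\qquad\Big|\sum_{i\in I}d_i\Big|\le2\eta,\qquad\sum_{i\in I}|d_i|\le2\Lambda.\tag{3}
$$
*Then, for every $F:\mathbb Z^k\to[-\frac12,\frac12]$,*
$$
\Big|\sum_{i\in I}d_i\,\mathbb E\big[F(S_{-i}+e_a)-F(S_{-i}+e_b)\big]\Big|\le5k\sqrt\eta.
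$$

To deduce Property 4, fix $J$ as in the theorem and a function $F:\mathbb Z^k\to[-\frac12,\frac12]$. For $t\in[0,1]$, let $(Y_i)_{i\in J}$ be independent with laws $p_i+t\delta_i$, and let $S$ be their sum. Then
$$
\varphi(t):=\mathbb EF(S)=\sum_{(\ell_i)\in[k]^J}F\Big(\sum_{i\in J}e_{\ell_i}\Big)\prod_{i\in J}(p_{i,\ell_i}+t\delta_{i,\ell_i})
$$
is a polynomial in $t$. The product rule and the last part of (1) give
$$
\begin{aligned}
\varphi'(t)&=\sum_{i\in J}\sum_{\ell\in[k]}\delta_{i,\ell}\,\mathbb EF(S_{-i}+e_\ell)\\
&=\sum_{b\in[k]}\ \sum_{a\ne b}\ \sum_{i\in C_b\cap J}\delta_{i,a}\,\mathbb E\big[F(S_{-i}+e_a)-F(S_{-i}+e_b)\big].
\end{aligned}
$$

We apply the lemma to each innermost sum, with $I=C_b\cap J$ and $d_i=\delta_{i,a}$. The condition $\beta_i\ge1/(2k)$ follows from (2). The first two conditions in (3) follow from (1), because $I$ omits at most one element of $C_b$. For the third, recall that $\alpha_i=p_{i,a}+td_i$. Therefore
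$$
|d_i|\le p_{i,a}+\hat p_{i,a}=2\alpha_i+(1-2t)d_i,
$$
and summing over $I$ gives $\sum_{i\in I}|d_i|\le2\sum_{i\in I}\alpha_i+2\eta=2\Lambda$.

There are fewer than $k^2$ pairs $(a,b)$, so $|\varphi'(t)|\le5k^3\sqrt\eta$ on $[0,1]$. Hence
$$
\Big|\mathbb EF\Big(\sum_{i\in J}\hat X_i\Big)-\mathbb EF\Big(\sum_{i\in J}X_i\Big)\Big|=|\varphi(1)-\varphi(0)|\le\frac{5k^3}{\sqrt N}.
$$
Maximizing over $F$ gives Property 4.

### 3.3 Proof of Lemma 3.1

All sums below are over $I$. Let $A_i=\mathbf 1[Y_i=e_a]$ and $B_i=\mathbf 1[Y_i=e_b]/\beta_i$, and define
$$
A=\sum_iA_i,\qquad W=\sum_i\alpha_iB_i,\qquad V=\sum_id_iB_i.
$$
The $B_i$ are independent, with mean $1$ and variance at most $2k$. Both $A$ and $W$ have mean $\Lambda-\eta$. Adding the variances to the squared means, and using (3) and $\eta\le\min\{1,\Lambda\}$, we get
$$
\begin{aligned}
\mathbb E(A-\Lambda)^2&\le\eta^2+\textstyle\sum_i\alpha_i\le2k\Lambda,\\
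\mathbb E(W-\Lambda)^2&\le\eta^2+2k\textstyle\sum_i\alpha_i^2\le2k\Lambda,\\
\mathbb EV^2&\le4\eta^2+2k\textstyle\sum_id_i^2\le4\eta^2+4k\eta\Lambda\le8k\eta\Lambda.
\end{aligned}\tag{4}
$$

Let $S'=S+e_a-e_b$. On the event $Y_i=e_b$ we have $S=S_{-i}+e_b$ and $S'=S_{-i}+e_a$. So the sum that we must bound equals
$$
D:=\mathbb E\big[V\,(F(S')-F(S))\big].
$$

The main step is to switch one vector from $e_b$ to $e_a$. For $j\in I$, write $V_{-j}=V-d_jB_j$. The pair $(V_{-j},S_{-j})$ is independent of $Y_j$, so
$$
\begin{aligned}
\mathbb E\big[\alpha_jB_j\,VF(S')\big]&=\alpha_j\,\mathbb E\big[(V_{-j}+d_j/\beta_j)\,F(S_{-j}+e_a)\big],\\
\mathbb E\big[A_j\,VF(S)\big]&=\alpha_j\,\mathbb E\big[V_{-j}\,F(S_{-j}+e_a)\big].
\end{aligned}
$$
Subtracting, and summing over $j$, gives the identity
$$
\mathbb E[WVF(S')]-\mathbb E[AVF(S)]=R,\qquad\text{where }R=\sum_j\frac{\alpha_jd_j}{\beta_j}\,\mathbb EF(S_{-j}+e_a).
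$$
Equivalently,
$$
\Lambda D=\mathbb E\big[(\Lambda-W)\,VF(S')\big]+\mathbb E\big[(A-\Lambda)\,VF(S)\big]+R.
$$

Recall that $|F|\le\frac12$. By Cauchy–Schwarz and (4), each of the two expectations has absolute value at most $\frac12\sqrt{2k\Lambda}\sqrt{8k\eta\Lambda}=2k\Lambda\sqrt\eta$. Since $|d_j|/\beta_j\le2k\eta$, we also have $|R|\le k\eta\Lambda$. Dividing by $\Lambda>0$ gives
$$
|D|\le4k\sqrt\eta+k\eta\le5k\sqrt\eta.
$$
This proves the lemma, and with it Theorem 2.1. ∎

## 4 An Application to Optimization

The improved bound carries over to the minimax problems considered in [DP08], which arise in computing threat points of repeated anonymous games. Given $F_1,\dots,F_m:\Pi^k_n\to[0,1]$, the task is to compute
$$
\min_{p_1,\dots,p_n\in\Delta^k}\ \max_{r\in[m]}\ \mathbb EF_r\Big(\sum_{i=1}^nX_i\Big),
$$
where the $X_i$ are independent random unit vectors with laws $p_i$.

**Corollary 4.1.** *For every integer $N\ge k(k-1)$, this minimum can be found to within an additive $5k^3/\sqrt N$ by evaluating the objective at no more than $(n+1)^{(N+1)^{k-1}}$ points.*

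**Proof.** Rounding a minimizer by Theorem 2.1 changes each expectation by at most $5k^3/\sqrt N$. The objective is symmetric in $p_1,\dots,p_n$, so it suffices to try every multiset of $n$ grid points. ∎

## 5 Open Problems

What is the best dependence on $N$ in Theorem 2.1? A single vector with a probability equal to $1/(2N)$ shows that the error can be of order $1/N$, while our bound is of order $1/\sqrt N$. Our rounding preserves only the means, and one that also preserves covariances may do better. We have not tried to optimize the power of $k$.

It would also be interesting to obtain the much smaller covers of [DDKT16, DKS16] by an argument as elementary as that of Section 3. A natural starting point is to apply the switching identity repeatedly, to roundings that preserve several moments.
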